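\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\leg}{\Lambda}
\newcommand{\dfn}[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{Lagrangian Fillings of Legendrian Alternating Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Legendrian representatives of alternating links in the standard contact $3$-space have exact Lagrangian fillings. A filling, possibly non-orientable, exists if and only if the Thurston--Bennequin number is maximal. An oriented filling exists if and only if, in addition, the link is positive. This extends Lipman and Sabloff's characterization of fillable Legendrian $4$-plats to all Legendrian alternating links, with no hypothesis on the front.
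\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

An exact Lagrangian filling ties the contact geometry of a Legendrian link to its smooth topology. Call an oriented Legendrian link \dfn{fillable} if it is the oriented boundary of an exact Lagrangian filling. Chantraine \cite{chantraine} showed that a fillable knot maximizes the Thurston--Bennequin number $tb$ and that its filling realizes the slice genus.

For alternating knots, it is known which smooth types have \emph{some} fillable representative. Hayden and Sabloff \cite{hs} constructed one for every positive knot, and Cornwell, Ng, and Sivek \cite[Theorem 4.3]{cns} showed that no other alternating knot has one. Chen, Crider-Phillips, Reinoso, Sabloff, and Yao \cite{ccrsy} showed that each non-positive alternating knot has a representative with a non-orientable filling. These constructions start from a specially chosen front. Since a knot type can have many representatives with maximal $tb$, they leave a second question open:

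\begin{quote}
Given an arbitrary Legendrian representative of an alternating link, does it have a filling?
\end{quote}

Capovilla-Searle and Traynor \cite{ct} filled all $tb$-maximal representatives of twist knots and of some torus knots, using the known classifications of those representatives. Lipman and Sabloff \cite{ls} answered the question for Legendrian $4$-plat knots, those with a front that has four cusps. Such a knot is fillable exactly when no negative band of its front has more than two crossings and no internal band has fewer than two. Every $4$-plat is a $2$-bridge knot, and hence alternating, but Lipman and Sabloff point out that not every Legendrian $2$-bridge knot is a $4$-plat. Our main result answers the question in full.

\begin{thm} \label{thm:main}
A Legendrian link of alternating smooth type is fillable if and only if its smooth type is positive and its Thurston--Bennequin number is maximal. In that case it has an oriented decomposable filling.
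\end{thm}

The construction does not use orientability, so it also settles the unoriented question. The black checkerboard surface in the next statement is specified in Section~\ref{ssec:alt}.

\begin{thm} \label{thm:unoriented}
Let $\leg$ be a Legendrian link whose smooth type has a reduced alternating diagram $D$. The following are equivalent:
\begin{enumerate}
\item $\leg$ has an exact Lagrangian filling, orientable or not.
\item $\leg$ has an ungraded normal ruling.
\item $tb(\leg)$ is maximal.
\item $\leg$ has a decomposable filling that is homeomorphic, relative to the boundary, to the black checkerboard surface of $D$.
\end{enumerate}
\end{thm}

The new implication is $(3)\Rightarrow(4)$; the obstructions in both theorems follow from known arguments. Returning to the setting of \cite{ls}, we obtain two simple criteria.

\begin{cor} \label{cor:genus}
A Legendrian alternating knot of Seifert genus $g$ is fillable if and only if $tb=2g-1$. In particular, this holds for every Legendrian $2$-bridge knot.
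\end{cor}

\begin{cor} \label{cor:plat}
A Legendrian $4$-plat knot $[b_1,\dots,b_n]$, in the notation of \cite{ls}, has an exact Lagrangian filling, orientable or not, if and only if $b_i\geq 2$ for $1<i<n$.
\end{cor}

We use no classification of non-trivial Legendrian links. Instead, we realize the crossing arcs of $D$ as Legendrian arcs attached to $\leg$, with as much twisting as possible. The characteristic foliations of the faces of $D$, studied with the methods of Giroux \cite{giroux} and of Eliashberg and Fraser \cite{ef}, restrict the twisting around each face. Unless some crossing can be pinched, these restrictions contradict Euler's formula for the projection sphere. Breen and Zupan \cite{bz} have recently used convex surfaces, in a different way, to fill arbitrary $tb=-1$ representatives of certain ribbon knots. Our count depends on alternation, and we do not decide whether Theorem~\ref{thm:main} extends to non-alternating positive links.

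Section~\ref{sec:disks} sets up alternating diagrams and analyzes disks with Legendrian boundary. Section~\ref{sec:filling} gives criteria for finding pinch moves and recalls the obstructions to fillings. We prove the theorems in Section~\ref{sec:proof} and the corollaries in Section~\ref{sec:cor}.

\section{Legendrian Links and their Spanning Disks}
\label{sec:disks}

We work in $\rr^3$ with the contact structure $\xi=\ker(dz-y\,dx)$, and we assume the basic theory of characteristic foliations and convex surfaces \cite{ef,giroux,honda}. We use Bennequin's theorem \cite{bennequin} that every Legendrian unknot has $tb\leq-1$.

\subsection{Alternating Diagrams}
\label{ssec:alt}

Let $D\subset S^2$ be a connected reduced alternating diagram of an oriented link $K$. Suppose that it has $c=c_++c_-\geq2$ crossings, of which $c_\pm$ have sign $\pm$. The \dfn{crossing arc} at a crossing is the vertical segment joining its two strands. The link and its crossing arcs form a trivalent graph $G_0$. We reserve the word \dfn{edge} for the $2c$ arcs into which the vertices of $G_0$ divide $K$.

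As in Menasco's polyhedral decomposition \cite{menasco}, each region of $D$ gives a disk, called a \dfn{face}. The interiors of the faces are disjoint from each other and from $G_0$. Since $D$ is reduced, the four faces at a crossing are distinct. The boundary of a face is therefore an embedded cycle that alternates between edges and crossing arcs, with at least two of each.

Along a crossing arc, the inward direction of a face makes a quarter turn. Color the face \dfn{black} if this turn is right-handed and \dfn{white} if it is left-handed. As $D$ is alternating, this is a checkerboard coloring. At a positive crossing, the black corners are the ones rounded off by Seifert's algorithm. The numbers $f_B$ and $f_W$ of black and white faces satisfy
\begin{equation} \label{eq:euler}
f_B+f_W=c+2.
\end{equation}
Along an edge, the inward direction of each adjacent face turns from vertically down, at the overcrossing, to vertically up, at the undercrossing. This half turn is left-handed for the black face and right-handed for the white face.

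The union $B$ of the black faces is the \dfn{black checkerboard surface}. It has $\chi(B)=f_B-c$. It makes $2c$ left-handed half turns relative to the blackboard framing, so it gives $K$ the total framing $(c_+-c_-)-c$. If $c_-=0$, then $B$ is the Seifert surface of $D$. For a crossingless circle we let $B$ be a disk, and for a disconnected diagram we take the split union of the surfaces of its components.

The first formula below is due to Ng \cite{ng}; see \cite{kalman} for this form of it. The second is Traczyk's \cite{traczyk}, with the convention that the right-handed trefoil has signature $-2$.

\begin{thm} \label{thm:tbmax}
The maximal Thurston--Bennequin number of $K$ is $c_+-c_--f_B$, and the signature of $K$ is $\sigma(K)=f_B-c_+-1$.
\end{thm}

For a Legendrian representative $\leg$ of $K$, let $\tau(\leg,B)$ be the total number of full twists of $\xi$ relative to $B$ along $\leg$. This is $tb(\leg)$ minus the framing of $B$, so
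\begin{equation} \label{eq:sharp}
tb(\leg)\text{ is maximal}\iff\tau(\leg,B)=-\chi(B).
\end{equation}
This equivalence also holds for the crossingless circle.

A \dfn{band} on a link is an embedded rectangle that meets the link in two opposite sides. We consider bands up to isotopy through bands. (In \cite{ls} and in Section~\ref{sec:cor}, the word refers instead to a twist region of a $4$-plat.) A collar of a crossing arc in an adjacent black or white face is the \dfn{black} or \dfn{white band} of that crossing. The black band is obtained from the white band by adding a right-handed half twist.

\subsection{Legendrian Graphs}
\label{ssec:graphs}

Our Legendrian graphs have vertices of valence at most three, and the arcs at a vertex have distinct tangent rays in $\xi$; see \cite{op} for background. The angles at a vertex may be changed freely, preserving the cyclic order: make the change in the Lagrangian projection of a small ball and correct the area along each arc. In particular, corners may be rounded. These changes preserve contact framings and the Legendrian isotopy class of the rounding of any link in the graph. We make them without comment, and we identify a piecewise smooth Legendrian link or arc with its rounding.

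\begin{defn}
A \dfn{clean disk} for a Legendrian graph $G$ is an embedded disk $F$ such that $F\cap G=\partial F$. It is smooth except for corners at the vertices, where it is tangent to a sector of $\xi$ that does not contain the third arc of $G$.
\end{defn}

Let $s\subset F$ be a Legendrian path, and suppose that $F$ is tangent to $\xi$ at its endpoints and corners. The \dfn{twisting} $t_F(s)\in\zz$ is the signed number of right-handed \emph{half} turns of $\xi$ relative to $F$ along $s$. It is additive, it does not depend on orientations, and $t_F(\partial F)=2\,tb(\partial F)$. We omit the subscript when the disk is understood.

After making every angle of $F$ equal to $\pi$, the cycle $U=\partial F$ is smooth. It has a \dfn{standard neighborhood} with coordinates $x\in\rr/\zz$, $y$, $z$ and contact form $dz-y\,dx$, in which $U=\{y=z=0\}$. We may assume that the other arcs of $G$ leave $U$ parallel to the $y$-axis. A small function $h$ on $U$ defines a Legendrian push-off
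\[U_h=\{(x,h'(x),h(x))\}.\]
Where $h$ is a nonzero constant, this push-off is normal to $\xi$ and misses $G$.

\begin{lem} \label{lem:raise}
Let $R$ be a clean disk for a graph that contains a Legendrian link $\leg$. Suppose that $\partial R$ is the union of an arc $\ell\subset\leg$ and a path $\gamma$ with $t(\gamma)>t(\ell)$. Suppose also that the interior of $\gamma$ either misses $\leg$ or meets it in a single arc $\ell'$ with $t(\ell')\in\{0,1\}$. Then $tb(\leg)$ is not maximal.
\end{lem}

\begin{proof}
In the first case, sliding $\ell$ across $R$ shows that $(\leg\setminus\ell)\cup\gamma$ is smoothly isotopic to $\leg$. Its Thurston--Bennequin number is larger by $\frac12(t(\gamma)-t(\ell))$.

In the second case, push $\gamma$ off using a function $h$ that is a nonzero constant near $\ell'$ and is supported in the interior of $\gamma$. The direction of the push is normal to $R$ at the ends of $\ell'$ and makes $t(\ell')$ half turns in between. If $t(\ell')=0$, then up to homotopy it stays on one side of $R$. If $t(\ell')=1$, then it passes through the inward direction of $R$ for one sign of $h$, and we choose that sign. Either way, the new path is isotopic in the complement of $\leg$ to a copy of $\gamma$ pushed into $R$, and it has the same twisting as $\gamma$. The first argument now applies.
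\end{proof}

\subsection{Characteristic Foliations}
\label{ssec:foliation}

Some sides of our disks will have positive twisting, so we work directly with characteristic foliations rather than with dividing sets. In a standard neighborhood of $U=\partial F$, a clean disk can be put in the form
\[(x,\ r\cos\varphi(x),\ r\sin\varphi(x)),\qquad r\geq0,\]
where $\varphi\colon\rr\to\rr$ satisfies $\varphi(x+1)=\varphi(x)-\pi t(U)$. At a vertex $v$ we have $\varphi(v)=\pi\lambda(v)$ for an integer $\lambda(v)$, the \dfn{level} of $v$. The third arc at $v$ leaves at the angle $\pi\lambda(v)+\pi$.

By an isotopy of $F$ whose interior misses $G$, we may replace $\varphi$ by any function with the same total increase for which $|\varphi(v)-\pi\lambda(v)|<\pi$ at every vertex. The levels $\lambda(v)$ are kept fixed. When we measure twisting or treat a part of $F$ as a clean disk, we rotate $F$ back in a tiny neighborhood of each vertex.

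We always choose $\varphi$ so that $\varphi(v)\notin\pi\zz$ at the vertices, and so that each point $p$ with $\varphi(p)\in\pi\zz$ is either \dfn{rising}, with $\varphi'(p)>1$, or \dfn{falling}, with $\varphi'(p)<0$. These are the singular points of the characteristic foliation on $U$. Such a point has level $\lambda(p)=\varphi(p)/\pi$. If each of $p$ and $q$ is a vertex or a singular point, then the arc running forward from $p$ to $q$ has
\begin{equation} \label{eq:level}
t([p,q])=\lambda(p)-\lambda(q).
\end{equation}

\begin{lem} \label{lem:classes}
After a perturbation of $F$ away from $U$, there is an equivalence relation $\sim$ on the singular points of $U$ with the following properties.
\begin{enumerate}
\item Two distinct equivalent points are joined by a properly embedded, piecewise smooth Legendrian arc $\gamma\subset F$, called a \dfn{crosscut}. The number of falling endpoints of $\gamma$ is $-t(\gamma)$. Crosscuts of different classes are disjoint, so different classes do not interleave along $U$.
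\item Let $p\sim q$, allowing $p=q$, and let $I$ be a component of $U\setminus\{p,q\}$ that contains no point of their class. Then $I$ contains a singular point, and the first and last singular points of $I$ are equivalent (possibly equal).
\item Every class contains a rising point.
\end{enumerate}
\end{lem}

\begin{proof}
Near $U$, the characteristic foliation is directed by
\begin{equation} \label{eq:field}
X=\sin\varphi\,\partial_x+r(1-\varphi')\cos\varphi\,\partial_r.
\end{equation}
At a singular point of level $k$, the eigenvalues are $(-1)^k\varphi'$ along $U$ and $(-1)^k(1-\varphi')$ in the inward direction. So the point is a saddle with one separatrix in the interior of $F$. Its sign, which is the sign of the divergence, is $(-1)^k$.

Perturb $F$ away from $U$ so that all singularities are nondegenerate, the sources and sinks are radial, and there are no saddle connections outside $U$ \cite{ef,giroux}. There are no closed leaves, by Bennequin's theorem. The curve $U$ is not a directed cycle, because each singular point on it attracts or repels along it. By the Poincar\'e--Bendixson theorem, every leaf converges to a singular point in both directions.

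Let $T_+$ consist of the positive interior singularities, the singular points of $U$ that repel along $U$, and all leaves that converge to these in forward time. Each of these leaves starts at an interior source. Define $T_-$ in the same way for $-X$. The graphs $T_\pm$ are disjoint and together contain all singularities, and each singular point of $U$ has valence one in its graph. The components are trees, since a cycle would be a Legendrian unknot with $tb=0$. Declare $p\sim q$ if $p$ and $q$ lie in the same tree.

(1) Let $\gamma$ be the path from $p$ to $q$ in their tree, which we may suppose lies in $T_+$. Formula~\eqref{eq:field}, applied along any leaf, shows that a leaf joining two singularities of the same sign has twisting $0$, and that a leaf flowing from a positive to a negative singularity has twisting $-1$. All interior singularities on $\gamma$ are positive. An endpoint repels along $U$, so it is positive if it is rising and negative if it is falling. This gives the value of $t(\gamma)$.

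(2) Again suppose that the tree $T$ of $p$ and $q$ lies in $T_+$. As in \cite{giroux}, each tree of $T_+$ has a small regular neighborhood along whose frontier $X$ points outward, and each tree of $T_-$ has one along whose frontier $X$ points inward. The frontier for $T$ has a component $\delta$ that joins points of $I$ near its two ends. Every point of $\delta$ flows to a tree of $T_-$, and flowing to a given tree is an open condition. Hence all of $\delta$ flows to the same tree. The endpoints of $\delta$ flow along $U$ to the first and last singular points of $I$.

(3) Suppose that a class consists of falling points $q_1,\dots,q_k$, in cyclic order. Let $p_i^-$ and $p_i^+$ be the singular points just before and just after $q_i$. By (2), $p_i^+\sim p_{i+1}^-$. Form a closed curve from the boundary arcs $[p_i^-,p_i^+]$ and, whenever $p_i^+\neq p_{i+1}^-$, the crosscut between these two points. The tree of the $q_i$ separates these crosscuts from each other, so the curve is embedded and bounds a disk in $F$.

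By \eqref{eq:level}, the arc between $q_i$ and $p_i^\pm$ has twisting $1$ if $p_i^\pm$ is falling and $0$ otherwise. Together with (1), this shows that the closed curve has nonnegative twisting. It is a Legendrian unknot with $tb\geq0$, which is impossible.
\end{proof}

\section{Lagrangian Fillings of Legendrian Links}
\label{sec:filling}

We will build fillings from pinch moves. The main purpose of this section is to recognize a pinch move from twisting numbers, without reference to a front.

\subsection{Lagrangian Cobordisms and Fillings}

An \dfn{exact Lagrangian cobordism} from $\leg_-$ to $\leg_+$ is an embedded Lagrangian surface $L$ in the symplectization $(\rr\times\rr^3,d(e^s(dz-y\,dx)))$ that agrees, outside a compact set, with cylinders over $\leg_\pm$ at the two ends. We require $e^s(dz-y\,dx)|_L$ to have a primitive that is constant at each end. A \dfn{filling} is a cobordism with $\leg_-=\emptyset$. It need not be orientable unless we say so.

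A \dfn{pinch} replaces two parallel horizontal strands of a front by two cusps that point at each other. We allow this move in any contact chart. This is no more general than the move in the global front, since its inverse is surgery along a Legendrian arc, and a Legendrian isotopy makes that arc short.

\begin{thm}[\cite{bst,rizell,ehk}] \label{thm:moves}
The unknot with $tb=-1$ has a disk filling. A Legendrian isotopy gives an exact Lagrangian concordance. If $\leg_-$ is obtained from $\leg_+$ by a pinch, then there is an exact Lagrangian cobordism from $\leg_-$ to $\leg_+$ with a single $1$-handle.
\end{thm}

A filling assembled from these pieces is \dfn{decomposable}. Smoothly, a pinch is surgery along the vertical band between the two strands. We call a band \dfn{pinchable} if it is isotopic to the band of a pinch.

\subsection{Constructions of Pinch Moves}

Let $E$ be a disk that meets a link transversely in exactly two interior points. There is a unique arc in $E$ between these points up to isotopy. Thickening it transversely to $E$ gives a band, which we call the band \dfn{dual} to $E$.

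\begin{lem} \label{lem:circle}
Suppose that a disk $E$ meets a Legendrian link $\leg$ transversely in exactly two interior points and that $\partial E$ is Legendrian with $tb=-1$. Then the band dual to $E$ is pinchable.
\end{lem}

\begin{proof}
Make $E$ convex by a perturbation that is $C^\infty$-small near $\leg$ \cite{honda}. Its dividing set is a single arc $\Gamma$. The leaves that cross $\Gamma$ fill a dense open subset of $E$. After a small Legendrian isotopy, the points $p_0,p_1$ of $\leg\cap E$ therefore lie on two different leaves of this kind. Slide $\Gamma$ along the leaves until it passes through both points. It still divides the foliation, so it is the dividing set of a contact vector field transverse to $E$ \cite{giroux}.

Let $H$ be the contact Hamiltonian of this field, so that $H|_E$ vanishes exactly on $\Gamma$. A Hamiltonian that vanishes on $E$ generates a field tangent to $E$. We may thus change $H$ off $E$ without losing transversality, and we arrange that $H$ vanishes on $\leg$ near $p_0$ and $p_1$. The field is then tangent to $\leg$. Cutting off $H$ in the transverse direction preserves this property, and the flow of the resulting field gives the usual $\rr$-invariant neighborhood $E\times\rr$. This neighborhood meets $\leg$ in $\{p_0,p_1\}\times\rr$.

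Write the invariant contact form as $\beta+u\,dx$, where $x$ is the coordinate on $\rr$. Near the part of $\Gamma$ between $p_0$ and $p_1$, the form $\beta$ is nonsingular with kernel transverse to $\Gamma$. There $\beta=g\,dz$ for functions $g\neq0$ and $z$, with $z(p_i)=i$. Setting $y=-u/g$ gives a chart with contact form $dz-y\,dx$ in which $\leg$ consists of the lines $\{y=0,\ z=i\}$. Since $x$ ranges over all of $\rr$, these lines can be pinched using arbitrarily small slopes $y$, and hence inside the chart. The band of this pinch is dual to $E$.
\end{proof}

A \dfn{rectangle} for $\leg$ is a band $R$ with Legendrian boundary that is a clean disk for $\leg\cup\partial R$. Write $\ell$ and $\ell'$ for its two sides on $\leg$. The second case of the next lemma is an intrinsic form of the familiar pinch that removes one of two consecutive crossings in a front.

\begin{lem} \label{lem:rectangle}
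Let $R$ be a rectangle with $t(\partial R)=-2$ and $t(\ell)=-1$.
\begin{enumerate}
\item If $t(\ell')=1$, then $R$ is pinchable.
\item If $t(\ell')=-1$, then the band obtained from $R$ by adding a right-handed half twist is pinchable.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C$ be the push-off of $\partial R$ by a function $h$ that is a nonzero constant near each of $\ell$ and $\ell'$. The signs of the two constants may be chosen independently. Then $C$ misses $\leg$ and has $tb(C)=-1$. We identify $C$ topologically.

Choose positively oriented coordinates $(X,Y,Z)$ near $R$ in which $R=[0,1]\times[-1,1]\times\{0\}$ and $\leg$ consists of the lines $\{Y=\pm1,\ Z=0\}$, with $\ell$ on $Y=1$. At $X=0$ and at $X=1$, the curve $C$ lies above or below each line. In between, it makes $t(\ell)$ half turns about the first line and $t(\ell')$ about the second. Choose the first constant so that $C$ is above $\ell$ at $X=0$. As $X$ increases, its left-handed half turn takes it around the outer side $Y>1$ to end below $\ell$.

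In case (1), let $C$ also start above $\ell'$. Its right-handed half turn takes it around the outer side $Y<-1$ to end below $\ell'$. In case (2), let $C$ start below $\ell'$. Its left-handed half turn takes it around the outer side to end above $\ell'$.

Now flatten $C$ onto the boundary of $E=[0,1]\times[-2,2]\times\{0\}$, tilting the two lines slightly as we do so. Each line then meets $E$ once, at $X=\frac12$. In case (1), both lines slope upward as $X$ increases, and the band dual to $E$ is $R$. In case (2), the line at $Y=-1$ slopes downward and the line at $Y=1$ slopes upward. As $Y$ increases, the transverse direction of the dual band turns from nearly $-\partial_X$, through $\partial_Z$, to nearly $\partial_X$. This is a right-handed half twist relative to $R$. In both cases, Lemma~\ref{lem:circle} completes the proof.
\end{proof}

\subsection{Obstructions to Lagrangian Fillings}

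An exact filling, orientable or not, gives an ungraded augmentation over $\zz/2$ \cite{ehk}. An augmentation gives a normal ruling \cite{fi,sabloff}; see \cite{leverson} for links. A ruling forces equality in the Kauffman bound on $tb$ \cite{rutherford}. As observed in \cite[\S3]{ccrsy}, these results combine as follows.

\begin{prop} \label{prop:ruling}
A Legendrian link with an exact Lagrangian filling has an ungraded normal ruling. A Legendrian link with an ungraded normal ruling has maximal $tb$.
\end{prop}

For oriented fillings we need the following version for links of the obstruction in \cite[Theorem 4.3]{cns}.

\begin{prop} \label{prop:positive}
If $\leg$ is fillable, then every reduced alternating diagram of $\leg$ is positive.
\end{prop}

\begin{proof}
Suppose that the diagram has $k$ connected components and $c_-$ negative crossings. Adding Theorem~\ref{thm:tbmax} over the components gives
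\begin{equation} \label{eq:signature}
tb(\leg)\leq-\sigma-k-c_-.
\end{equation}
A link with a connected alternating diagram has nonzero determinant, so $\leg$ has nullity $\eta=k-1$. An oriented filling $L$ has no closed components and satisfies $tb(\leg)=-\chi(L)$ \cite{chantraine}. The Murasugi--Tristram inequality $|\sigma|+|\eta+1-b_0(L)|\leq b_1(L)$ (see \cite{kt}) gives $-\sigma-k\leq-\chi(L)$. Hence $c_-=0$.
\end{proof}

\section{Proof of the Main Theorem}
\label{sec:proof}

Both theorems follow by induction from the next statement. We identify the link $K$ of the diagram with $\leg$ by a fixed orientation-preserving diffeomorphism of $\rr^3$.

\begin{prop} \label{prop:pinch}
Let $D$ be a connected reduced alternating diagram with at least two crossings, and let $\leg$ be a Legendrian representative with maximal $tb$. Then the black band at some crossing of $D$ is pinchable.
\end{prop}

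We argue by contradiction. Throughout Sections~\ref{ssec:systems}--\ref{ssec:count}, assume that $tb(\leg)$ is maximal and that no black band is pinchable.

\subsection{Choosing Crossing Arcs}
\label{ssec:systems}

Let $G$ be a Legendrian graph obtained from $G_0$ by an ambient isotopy that preserves $\leg$ setwise. The faces are then clean disks for $G$. For a crossing arc $a$ and an edge $e$ of $G$, let $-m(a)$ and $-n(e)$ be their twistings relative to an adjacent white face. The turning of the faces described in Section~\ref{ssec:alt} gives the twistings relative to a black face:
\begin{equation} \label{eq:table}
\begin{array}{c|cc}
 & t(a) & t(e)\\ \hline
\text{white face} & -m(a) & -n(e)\\
\text{black face} & -m(a)-1 & 2-n(e)
\end{array}
\end{equation}

Call $G$ a \dfn{system} if $m(a)\geq0$ for every crossing arc; the numbers $n(e)$ may have either sign. Systems exist, because we may approximate the crossing arcs by Legendrian arcs and then stabilize them. A system is \dfn{minimal} if it minimizes $\sum_a m(a)$. We will change a system only by sliding one crossing arc across a part of an adjacent face, with its endpoints moving along the two neighboring edges of that face. In a minimal system, such a slide cannot replace $a$ by a Legendrian arc $a'$ with $0\leq m(a')<m(a)$.

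Orient each edge so that its white face lies on its left in $D$. This orientation is unrelated to that of $\leg$. The edges around any face are then coherently oriented, and we write the boundary of a face in cyclic order as
\[e_0,\ a_1,\ e_1,\ a_2,\ \dots,\ e_{d-1},\ a_d,\qquad d\geq2,\]
with $e_d=e_0$. An edge starts at the same crossing arc in both of its faces.

\begin{defn}
An edge $e$ that starts at the crossing arc $a$ is \dfn{soft} if $n(e)\leq0$, or if $n(e)=1$ and $m(a)=0$. Otherwise it is \dfn{hard}.
\end{defn}

We will show that a black face needs two hard edges and that, with one exception, a white face needs two soft edges. By \eqref{eq:euler}, there are not enough edges for this.

\subsection{Eliminating Black Faces with Few Hard Edges}

\begin{lem} \label{lem:black}
In a minimal system, every black face has at least two hard edges.
\end{lem}

\begin{proof}
Suppose that the edges $e_1,\dots,e_{d-1}$ of a black face are soft. By \eqref{eq:level} and \eqref{eq:table}, the level increases by $m(a)+1$ along a crossing arc $a$ and by $n(e)-2$ along an edge $e$. Set $\varphi=\pi(\lambda+\frac12)$ at the initial vertex of each crossing arc and $\varphi=\pi(\lambda-\frac12)$ at its terminal vertex. Then $\varphi$ changes by $\pi m(a)$ along $a$ and by $\pi(n(e)-1)$ along $e$.

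Take $\varphi$ to be monotone on each side, with one exception. On an edge $e_i\neq e_0$ with $n(e_i)=1$, let it rise through the next multiple of $\pi$ and then fall back. The singular points are now arranged as follows:
\begin{itemize}
\item The arc $a_i$ carries exactly $m(a_i)$ singular points, all rising.
\item An edge $e_i\neq e_0$ with $n(e_i)\leq0$ carries at least one singular point, and all are falling.
\item An edge $e_i\neq e_0$ with $n(e_i)=1$ carries a rising point followed by a falling point. In this case $m(a_i)=0$.
\end{itemize}
Apply Lemma~\ref{lem:classes}. Let $S$ be the linearly ordered list of singular points on $a_1,e_1,\dots,a_d$.

We claim that \emph{two distinct equivalent points of $S$ are both falling}. We use induction on their distance in $S$, and so we may assume that no point of their class lies between them. If several points lie between them, then the first and last of these are equivalent, and their whole class lies in between. By induction that class consists of falling points, contrary to Lemma~\ref{lem:classes}(3). So exactly one point $p$ lies between them. It forms a class by itself and is therefore rising.

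If $p$ lies on an edge, then both of its neighbors in $S$ are falling, by the list above. Suppose that $p$ lies on $a_i$. Each neighbor is then a rising point of $a_i$ or a falling point of an adjacent edge. Let $j$ be the number of falling neighbors, so that $m(a_i)\geq3-j$. Form a new crossing arc $a'$ from the crosscut between the neighbors and the parts of $a_i$ that lie beyond its endpoints. These parts have total twisting $1-m(a_i)$, and the crosscut has twisting $-j$. By \eqref{eq:table},
\[m(a')=m(a_i)-2+j\geq1.\]
Minimality forces $j=2$, which proves the claim.

Let $q$ be the last singular point of $e_{d-1}$, which is falling. Its class contains a rising point $p$, and the claim shows that $p$ lies on $e_0$. Thus all singular points of $e_0$ are rising. The crosscut $\gamma$ from $q$ to $p$ has twisting $-1$ and is parallel to $a_d$, so it is a crossing arc with $m=0$. By minimality, $m(a_d)=0$.

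No two distinct points of $e_0$ are equivalent. Indeed, their crosscut would have twisting $0$, while the part of $e_0$ between them has negative twisting, and Lemma~\ref{lem:raise} would apply. All singular points on the arc running forward from $q$ to $p$, other than $q$, lie on $e_0$. By Lemma~\ref{lem:classes}(2), $p$ is therefore the second singular point of $e_0$.

If $q$ has level $k$, then the vertices of $a_d$ have levels $k-1$ and $k$, and $p$ has level $k+1$. So the rectangle between $a_d$ and $\gamma$ has twistings $1$ and $-1$ along $\leg$, and twisting $-1$ along each of $a_d$ and $\gamma$. It is a black band, and it is pinchable by Lemma~\ref{lem:rectangle}(1). This contradicts our standing assumption.
\end{proof}

\subsection{Constraining White Faces with Few Soft Edges}

A white face may have only one soft edge. In that case, a slide that preserves minimality makes the following edge soft.

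\begin{lem} \label{lem:white}
Suppose that the edges $e_1,\dots,e_{d-1}$ of a white face $F$ in a minimal system are hard. Then $e_0$ is soft and $m(a_1)=1$. Moreover, $a_1$ can be slid across a rectangle in $F$ to a Legendrian arc with $m=1$. The side of this rectangle on $e_1$ has twisting $-n(e_1)$, and its side on $e_0$ has twisting $n(e_1)$.
\end{lem}

\begin{proof}
The level now increases by $m(a)$ along a crossing arc and by $n(e)$ along an edge. Set $\varphi=\pi(\lambda+\frac14)$ at the initial vertex of each crossing arc $a$. At its terminal vertex, set $\varphi=\pi(\lambda-\frac14)$ if $m(a)\geq1$, and $\varphi=\pi(\lambda+\frac12)$ if $m(a)=0$. Let $\varphi$ increase along $a_1,e_1,\dots,a_d$. On $e_0$, let it increase, then decrease, then increase again, passing at least two multiples of $\pi$ on each of these three stretches.

The singular points then consist of a run of rising points $p_0,\dots,p_M$, followed by a run of falling points inside $e_0$. Index the levels so that $p_i$ has level $i$. Suppose that the vertices of $a_j$ have levels $k$ and $k+m$, where $m=m(a_j)$. Our choices and the hardness of $e_1,\dots,e_{d-1}$ give the following positions:
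\begin{equation} \label{eq:positions}
\begin{gathered}
p_{k-1},p_k\in e_{j-1},\qquad p_i\in a_j\ \text{ for }k<i<k+m,\\
p_{k+m+1}\in e_j,\qquad p_{k+m}\in e_j\ \text{ if }m\geq1.
\end{gathered}
\end{equation}
Apply Lemma~\ref{lem:classes}.

\smallskip
\noindent\emph{Step 1: No two distinct rising points are equivalent.}
Otherwise, take an equivalent pair whose indices are as close as possible. By Lemma~\ref{lem:classes}(2), it has the form $p_{i-1}\sim p_{i+1}$. Its crosscut $\gamma$ has twisting $0$. There are three cases.

\begin{description}
\item[Case 1] For some $a_j$ as above, $k\leq i\leq k+m$ and $m\geq1$. By \eqref{eq:positions}, $\gamma$ and the parts of $a_j$ beyond its endpoints form a new crossing arc $a'$ with
\[0\leq m(a')=\max(i-1-k,0)+\max(k+m-i-1,0)<m.\]
This contradicts minimality.

\item[Case 2] For some $a_j$, $i=k$ and $m=0$. By \eqref{eq:positions}, $\gamma$ and $a_j$ bound a rectangle. Both have twisting $0$, and both sides on $\leg$ have twisting $-1$. This rectangle is a white band, so Lemma~\ref{lem:rectangle}(2) shows that the black band at $a_j$ is pinchable, a contradiction.

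\item[Case 3] Neither of the above holds. Then $p_i$ and $p_{i+1}$ lie on one edge. If $p_{i-1}$ also lies on it, then Lemma~\ref{lem:raise} contradicts the maximality of $tb$. If not, the edge starts at an arc $a$ of level $i-1$ with $m(a)=0$, and $p_{i-1}$ lies on the preceding edge. The disk cut off by $\gamma$ is then a rectangle. Its side $\ell'$ from $p_{i-1}$ to $a$ has twisting $0$, and its side $\ell$ from $a$ to $p_{i+1}$ has twisting $-2$. Lemma~\ref{lem:raise} applies to the path $a\cup\ell'\cup\gamma$, which has twisting $0$, and gives the same contradiction.
\end{description}

\smallskip
\noindent\emph{Step 2: The crosscuts are parallel.}
Two equivalent points cannot bound an open arc of $\partial F$ that contains no rising point. If they did, then by Lemma~\ref{lem:classes}(1) and (2) this arc would contain an entire class, contrary to (3). In particular, no two distinct falling points are equivalent.

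For $0<i<M$, the point $p_i$ is not alone in its class, since otherwise $p_{i-1}\sim p_{i+1}$. So its class is $\{p_i,q_i\}$ for a falling point $q_i$. By Lemma~\ref{lem:classes}(2), the singular point just after $q_i$ is equivalent to $p_{i-1}$. For $i\geq2$, that point must be $q_{i-1}$. For $i=1$, it must be $p_0$, because the previous paragraph shows that $p_0$ is equivalent to no falling point. In the same way, the singular point just before $q_{M-1}$ is $p_M$. The cyclic order of all singular points is therefore
\[q_{M-1},\ \dots,\ q_1,\ p_0,\ p_1,\ \dots,\ p_M.\]
It follows that $t(\partial F)=-2$ and that, reading backward from $p_0$, the point $q_i$ has level $i-1$. The crosscut $\gamma_i$ from $q_i$ to $p_i$ has twisting $-1$.

\smallskip
\noindent\emph{Step 3: Sliding $a_1$.}
Let the vertices of $a_1$ have levels $k$ and $k+m$. Whenever $p_i\in e_1$, the crosscut $\gamma_i$ is a crossing arc parallel to $a_1$ with $m(\gamma_i)=1$. The rectangle between them has sides $\ell\subset e_1$ and $\ell'\subset e_0$ with
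\[t(\ell)=k+m-i,\qquad t(\ell')=i-1-k.\]
If $m\geq2$, then $\gamma_{k+m}$ contradicts minimality. If $m=0$, then $n(e_1)\geq2$ because $e_1$ is hard, and we may take $i=k+2$. Then $t(\ell)=-2$, $t(\ell')=1$, and the path $a_1\cup\ell'\cup\gamma_i$ has twisting $0$. By Lemma~\ref{lem:raise}, this contradicts the maximality of $tb$. Hence $m=1$, and $i=k+1+n(e_1)$ gives the required rectangle.

Finally, $t(\partial F)=-2$ says that the numbers $m(a_j)$ and $n(e_j)$ around $F$ sum to $2$. We have $m(a_1)+n(e_1)\geq2$, and every term other than $n(e_0)$ is nonnegative. So $n(e_0)\leq0$, and $e_0$ is soft.
\end{proof}

\subsection{Finding a Pinch}
\label{ssec:count}

\begin{proof}[Proof of Proposition~\ref{prop:pinch}]
In a minimal system, call an edge \dfn{marked} if it is soft, or if it directly follows the only soft edge of its white face. Lemma~\ref{lem:white} shows that every white face has a soft edge, and hence at least two marked edges. By \eqref{eq:euler}, the number of unmarked edges is at most
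\[2c-2f_W=2f_B-4.\]
Thus some black face has at most one unmarked edge.

Among all pairs consisting of a minimal system and a black face $V$ with at most one unmarked edge, choose one for which $V$ has the fewest hard edges. By Lemma~\ref{lem:black}, $V$ has two hard edges, so it has a hard edge $e_1$ that is marked. Its white face $F$ satisfies the hypothesis of Lemma~\ref{lem:white}, with $e_0$ the only soft edge. Slide $a_1$ as in that lemma. No value of $m$ changes, so the new system is minimal.

Let $F'$ be the other white face at $a_1$. Let $e'$ and $e''$ be the edges of $F'$ that end and start at $a_1$, respectively. Along $\leg$, the edge $e'$ continues $e_0$ and the edge $e''$ continues $e_1$. The edges $e'$ and $e_1$ lie on $V$, while $e_0$ and $e''$ lie on the other black face at this crossing. The slide transfers the rectangle from $F$ to $F'$. As a result, $n(e_1)$ becomes $0$, $n(e')$ decreases, $n(e_0)$ and $n(e'')$ increase, and no other value changes. So the soft edges of $V$ stay soft, and $e_1$ becomes soft.

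It remains to check that the number of unmarked edges of $V$ has not increased. An edge $e$ of $V$ can lose its mark only if it is hard and lies on $F$ or $F'$. The only marked hard edge of $F$ was $e_1$, which is now soft. So $e$ lies on $F'$ and followed its only soft edge $e_*$; in particular, there is at most one such $e$. After the slide, the soft edges of $F'$ form a subset of $\{e_*,e'\}$, which is nonempty by Lemma~\ref{lem:white}. Hence $e$ loses its mark only if $e'\notin\{e_*,e\}$ and $e'$ has become soft. In that event, $e'$ is an edge of $V$ that was unmarked and is now marked.

Thus $V$ still has at most one unmarked edge, and it has fewer hard edges than before. This contradicts our choice.
\end{proof}

\subsection{Constructing Fillings}

\begin{proof}[Proof of Theorem~\ref{thm:unoriented}]
The implication $(4)\Rightarrow(1)$ is immediate, and Proposition~\ref{prop:ruling} gives $(1)\Rightarrow(2)\Rightarrow(3)$. Assume (3).

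Suppose first that $D$ is connected. We use induction on the number of crossings. If there are none, then $\leg$ is the standard unknot \cite{ef} and has a disk filling. Otherwise, Proposition~\ref{prop:pinch} gives a pinch along a black band. The resulting link $\leg'$ bounds the surface $B'$ obtained by cutting $B$ along a crossing arc. Each of the two new cusps contributes a left-handed half twist relative to this surface. By \eqref{eq:sharp},
\[\tau(\leg',B')=\tau(\leg,B)-1=-\chi(B)-1=-\chi(B').\]

The surface $B'$ is the black surface of the alternating diagram obtained by smoothing the crossing. This diagram is connected because $D$ is reduced. At each of its crossings, the two black faces are still distinct. Any nugatory crossing therefore corresponds to a separating band of $B'$, and untwisting that band is an isotopy of $B'$ that keeps the diagram alternating. So $B'$ is the black surface of a connected reduced alternating diagram with fewer crossings than $D$.

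By \eqref{eq:sharp}, $tb(\leg')$ is maximal, for any orientation of $\leg'$. By induction, $\leg'$ has a decomposable filling homeomorphic to $B'$ relative to the boundary. Attaching the $1$-handle of Theorem~\ref{thm:moves} restores the band that was cut, and gives the required filling of $\leg$.

If $D$ is disconnected, then $\leg$ is smoothly split. A convex splitting sphere bounds a standard contact ball \cite{eliashberg}, which can be shrunk by a contact isotopy. So $\leg$ is Legendrian isotopic to a distant union of representatives of the components of $D$. The Thurston--Bennequin number is additive under this union, so each piece has maximal $tb$. We fill the pieces separately.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\leg$ is fillable, then it has maximal $tb$ and positive smooth type, by Propositions~\ref{prop:ruling} and \ref{prop:positive}. Conversely, suppose that these two conditions hold. Nakamura \cite{nakamura} showed that a reduced alternating diagram of a positive link is positive. Its black surface is therefore a Seifert surface for the given orientation of $\leg$, and the decomposable filling of Theorem~\ref{thm:unoriented}(4) is an oriented filling.
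\end{proof}

\section{Proofs of Corollaries~\ref{cor:genus} and \ref{cor:plat}}
\label{sec:cor}

\begin{proof}[Proof of Corollary~\ref{cor:genus}]
If $\leg$ is fillable, then $B$ is a Seifert surface and $tb(\leg)=-\chi(B)\geq2g-1$. Bennequin's inequality gives equality. Conversely, if $tb(\leg)=2g-1$, then $tb(\leg)$ is maximal. By \eqref{eq:signature} and the bound $|\sigma|\leq2g$,
\[2g-1\leq-\sigma-1-c_-\leq2g-1-c_-.\]
So $c_-=0$, and Theorem~\ref{thm:main} applies.
\end{proof}

For the second corollary, number the four strands of a $4$-plat from the top. The cusps pair them as $(12)(34)$. The $i$th band has $b_i\geq1$ crossings. These lie between strands $2$ and $3$ when $i$ is odd, and between strands $1$ and $2$ or strands $3$ and $4$ when $i$ is even. The number $n$ of bands is odd.

\begin{proof}[Proof of Corollary~\ref{cor:plat}]
A $4$-plat knot is alternating, so by Theorem~\ref{thm:unoriented} we need only decide when it has an ungraded normal ruling. The proof of \cite[Lemma 4.1]{ls} shows that it has none if some internal band has a single crossing.

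Suppose that every internal band has at least two crossings. Leave unswitched the last crossing of each band with $i<n$ and the first crossing of each band with $i>1$, and switch all other crossings. Between consecutive bands, the ruling pairs the strands as $(13)(24)$. At the switches of an odd band the pairing is $(12)(34)$, so the ruling disks are disjoint. At the switches of an even band it is $(14)(23)$, so they are nested. The pairing at the right cusps is $(12)(34)$. This is a normal ruling, so the knot has a filling.
\end{proof}

\end{document}
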